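\documentclass[12pt,a4paper,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\qi}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
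\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\title{L-equivalence and derived equivalence of genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lin, Sechin and Shinder conjectured that L-equivalent genus one curves are derived equivalent. We prove this over $\Qb$, and more generally over any field of characteristic 0 when the Jacobian has no complex multiplication defined over that field. In the remaining case we bound the possible failure by a relative class group. In the opposite direction, we show that a genus one curve $C$ of odd prime index $n$ is L-equivalent to $\Pic^2(C)$ up to torsion, using the nonvanishing of Dirichlet $L$-values. Consequently, if $2$ and $-1$ generate $(\Zb/n)^\times$, then for curves of index $n$ without complex multiplication, derived equivalence is the same as L-equivalence up to torsion.
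\end{abstract}

\tableofcontents

\section{Introduction}

Let $K_0(\Var_k)$ be the Grothendieck ring of varieties over a field $k$, and let $\Lb$ be the class of the affine line. Borisov discovered in \cite{borisov} that $\Lb$ is a zero divisor, which raises the question of how much a variety is determined by its class once $\Lb$ is inverted. Two varieties $X$ and $Y$ are called \emph{L-equivalent} if
$$\Lb^a\big([X]-[Y]\big)=0$$
for some $a \geq 0$. Many known examples are also derived equivalent, and Kuznetsov and Shinder conjectured in \cite{kuznetsov-shinder} that derived equivalent simply connected varieties are L-equivalent.

Genus one curves are the first case in which one can compare the two relations. By a theorem of Antieau--Krashen--Ward \cite{akw}, the curves derived equivalent to a genus one curve $C$ are the $\Pic^j(C)$ with $j$ prime to the index of $C$. Shinder and Zhang proved in \cite{shinder-zhang} that $C$ and $\Pic^2(C)$ are L-equivalent if the index is $5$, and used this to construct L-equivalent K3 surfaces. For the reverse implication there is the following conjecture.

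\begin{con}[Lin--Sechin--Shinder, \cite{lss} Conjecture 1.4]\label{LSSConj}
L-equivalent genus one curves are derived equivalent.
\end{con}

\noindent Its authors observe that it would follow from the conjectural existence of canonical semiorthogonal decompositions. The closest earlier result we know of is due to Efimov \cite{efimov}, who showed that L-equivalent complex abelian varieties with endomorphism ring $\Zb$ are isomorphic. His invariants are Hodge structures, so they do not see which torsor under its Jacobian a curve is. In this article we prove results in both directions of the comparison.

\subsection{Summary of results}

Call $X$ and $Y$ \emph{weakly L-equivalent} if $f(\Lb)([X]-[Y])=0$ for some nonzero $f \in \Zb[t]$.

\begin{thm*}[Theorem \ref{MainThm}]
Let $k$ be a field of characteristic 0, and let $C$ and $C'$ be weakly L-equivalent genus one curves over $k$. If the Jacobian $E$ of $C$ satisfies $\End_k(E)=\Zb$, then $C$ and $C'$ are derived equivalent.
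\end{thm*}

\noindent Only endomorphisms defined over $k$ matter, so over many fields the hypothesis is automatic.

\begin{cor*}[Corollary \ref{FieldsCor}]
Conjecture \ref{LSSConj} holds over every field of characteristic 0 that contains no imaginary quadratic field. In particular, it holds over $\Qb$.
\end{cor*}

We do not prove the conjecture for all curves with complex multiplication over $k$ by an imaginary quadratic field $K$. To such a curve we attach an order $O_C \subset O_K$, and Theorem \ref{ClassThm} embeds the set of derived equivalence classes of curves L-equivalent to $C$ into the finite group
$$\ker\big(\Pic(O_C) \to \Pic(O_K)\big).$$
The conjecture remains open when this group is nontrivial. In characteristic $p$ we obtain the conclusion up to a Frobenius twist (Proposition \ref{CharPProp}).

These results come from the Krull--Schmidt theorem for numerical motives with $\Zb_\ell$-coefficients. Cancellation arguments were applied to L-equivalence in \cite{efimov}, and the prime by prime comparison of integral numerical motives is taken from \cite{lss}, where it is used for motives that become isomorphic after adding Tate motives.

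Our second main result goes the other way, and its proof is longer.

\begin{thm*}[Theorem \ref{DoublingThm}]
For every odd prime $n$ there are integers $N \geq 1$ and $a \geq 0$ such that
$$N \Lb^a \big([C]-[\Pic^2(C)]\big)=0 \in K_0(\Var_k)$$
for every genus one curve $C$ of index $n$ over a field $k$ of characteristic 0.
\end{thm*}

\noindent The two curves are not isomorphic if $n \geq 5$ and $\End_k(E)=\Zb$. We make no claim that $N$ can be taken to be $1$ for $n > 5$.

The proof starts from an incidence variety between a Grassmannian and a space of alternating forms, as in \cite{borisov}, \cite{martin} and \cite{shinder-zhang}. For $n=5$ this compares the two curves directly. For larger $n$ it gives a linear relation among all the $\Pic^i(C)$, with coefficients in $\Zb[\Lb]$. Symmetric powers turn this one relation into infinitely many, and we solve the resulting system one Dirichlet character at a time. Together, the two theorems give a classification.

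\begin{cor*}[Corollary \ref{IffCor}]
Let $n$ be an odd prime such that $2$ and $-1$ generate $(\Zb/n)^\times$, and let $C$ be a genus one curve of index $n$ in characteristic 0 with $\End_k(E)=\Zb$. A genus one curve $C'$ is derived equivalent to $C$ if and only if
$$[C]=[C'] \in K_0(\Var_k)[\Lb^{-1}] \otimes \Qb.$$
\end{cor*}

\noindent The condition on $n$ holds for all odd primes below $50$ other than $17$, $31$, $41$ and $43$. Spreading out Theorem \ref{DoublingThm} also verifies the Kuznetsov--Shinder conjecture, up to torsion, for certain pairs of elliptic K3 surfaces of arbitrary odd prime multisection index (Corollary \ref{SurfaceCor}).

\subsection{Conventions}

A genus one curve is smooth, projective and geometrically connected, and derived equivalences are $k$-linear. The characteristic exponent of $k$ is denoted by $e$. We write
$$\qi{i} := 1+\Lb+\cdots+\Lb^{i-1},$$
and $\qi{i}_t$ for the same polynomial in a variable $t$. Quotients of such expressions are formed in the polynomial ring, where the division will always be exact.

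\section{Background}

Here we collect the known results used in the proofs.

\subsection{The Grothendieck ring}

We will use the following standard facts, for which see \cite{cns}. The last formula in (3) is due to Totaro (\cite{gottsche} Lemma 4.4).

\begin{prop}\label{GrothProp}
Let $k$ have characteristic 0.
\begin{enumerate}
\item If the fibre of $X \to Y$ over every point $y$ is isomorphic to $F_{\kappa(y)}$, then $[X]=[F][Y]$.
\item If $X \to Y$ is bijective on geometric points, then $[X]=[Y]$.
\item There is a map $\sigma_z: K_0(\Var_k) \to 1+zK_0(\Var_k)[[z]]$ taking sums to products, such that
$$\sigma_z\big(\Lb^r[X]\big)=\sum_{i \geq 0}\Lb^{ri}[\Sym^i X]z^i$$
for quasi-projective $X$ and $r \geq 0$.
\item The Hodge polynomial is a ring homomorphism $K_0(\Var_k) \to \Zb[u,v]$. It sends $\Lb$ to $uv$ and every genus one curve to $(1-u)(1-v)$. \qed
\end{enumerate}
\end{prop}

\subsection{Motives}

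We use covariant motives, and $M(X)$ denotes the motive of $X$. In characteristic 0 the next result is due to Gillet--Soul\'e \cite{gillet-soule}. In positive characteristic it rests on Gabber's alterations: the motive with compact support is geometric and satisfies localization after inverting $e$ by \cite{kelly}, and geometric motives and Chow motives with these coefficients have the same Grothendieck group by \cite{bondarko}.

\begin{thm}\label{MeasureThm}
Let $k$ be perfect. There is a ring homomorphism from $K_0(\Var_k)$ to the Grothendieck ring of the additive category of Chow motives with $\Zb[e^{-1}]$-coefficients, which sends $[X]$ to $[M(X)]$ for $X$ smooth and projective. It sends $\Lb$ to the class of the Tate motive $\Zb(1)$. \qed
\end{thm}

For a prime $\ell \nmid e$, let $\Nc_\ell$ be the category of motives built from the groups $N^i(X \times Y) \otimes \Zb_\ell$, where $N^i$ denotes cycles modulo numerical equivalence. It is idempotent complete by definition. The groups $N^i$ are finitely generated (\cite{kleiman}), so endomorphism rings in $\Nc_\ell$ are finite $\Zb_\ell$-algebras, hence semiperfect. Therefore every object of $\Nc_\ell$ is a finite sum of indecomposable ones, uniquely up to isomorphism and order (\cite{krause} Section 4).

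\subsection{Genus one curves}\label{CurvesSubSect}

A genus one curve $C$ is a torsor under its Jacobian $E$, with a class $\alpha \in H^1(k,E)$. For curves $C'$ and $C''$ we write $E',\alpha'$ and $E'',\alpha''$. The \emph{period} of $C$ is the order of $\alpha$, and the \emph{index} is the least positive degree of a line bundle on $C$. The period divides the index, and they have the same prime factors. The curve
$$C_j := \Pic^j(C)$$
is the $E$-torsor with class $j\alpha$. Thus $(C_j)_i \cong C_{ij}$ and $C_{-j} \cong C_j$.

\begin{thm}[\cite{akw}; see also \cite{lss} Theorem 1.3]\label{AKWThm}
Genus one curves $C$ and $C'$ are derived equivalent if and only if $C' \cong C_j$ for some $j$ prime to the index of $C$. Equivalently, some isomorphism $E \to E'$ carries $\Zb\alpha$ onto $\Zb\alpha'$. \qed
\end{thm}

A divisor $D$ on $C \times C'$ induces a homomorphism of Picard schemes. We denote its restriction to the identity components by $\phi_D: E \to E'$. This construction is compatible with composition of correspondences. It depends only on the numerical class of $D$, because over $\bar k$ a numerically trivial divisor has a multiple in $\Pic^0(C) \times \Pic^0(C')$, and $\Hom(E,E')$ is torsion free. If $D$ has degree $d$ over $C$, it induces a $\phi_D$-equivariant morphism $C \to \Pic^d(C')$, so that
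\begin{equation}\label{TorsorEq}
\phi_{D*}(\alpha)=d\alpha'.
\end{equation}

\subsection{Dirichlet characters}

We need two cases of the nonvanishing of generalized Bernoulli numbers (\cite{washington} Chapter 4).

\begin{prop}\label{DirichletProp}
Let $\chi$ be a nontrivial primitive Dirichlet character of conductor $f$.
\begin{enumerate}
\item If $\chi$ is even, then $\sum_{i=1}^{f}\chi(i)i^2=-2fL(-1,\chi)$ is nonzero.
\item If $\chi$ is odd, then the rational function $\sum_{i \geq 1}\chi(i)t^i$ has the nonzero value $L(0,\chi)$ at $t=1$. \qed
\end{enumerate}
\end{prop}

\section{From L-equivalence to derived equivalence}

We first use a weak L-equivalence to produce, for each prime $\ell$, isogenies of degree prime to $\ell$ that respect the torsors. We then combine these into one isogeny. The field $k$ is perfect in this section.

\subsection{Cancellation at one prime}

\begin{prop}\label{LocalProp}
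If smooth projective varieties $X$ and $Y$ are weakly L-equivalent, then $M(X) \cong M(Y)$ in $\Nc_\ell$ for every prime $\ell \nmid e$.
\end{prop}
\begin{proof}
The group $K_0(\Nc_\ell)$ is free on the isomorphism classes of indecomposable objects, and the Tate twist permutes these classes. For any object $M$ we have $\Hom(M,M(i))=0$ when $|i|$ is large, for dimension reasons. Hence no nonzero object is isomorphic to a nontrivial twist of itself. It follows that $K_0(\Nc_\ell)$ is a free $\Zb[t^{\pm 1}]$-module, where $t$ acts by the twist.

By Theorem \ref{MeasureThm}, the element $[M(X)]-[M(Y)]$ of this module is killed by a nonzero polynomial, so it vanishes. The two motives therefore have the same indecomposable summands with the same multiplicities.
\end{proof}

\begin{defn}
For genus one curves $C$ and $C'$, put
$$H(C,C') := \{\phi \in \Hom_k(E,E') : \phi_*(\alpha) \in \Zb\alpha'\}$$
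and $O_C := H(C,C)$.
\end{defn}

The group $H(C,C')$ has finite index in $\Hom_k(E,E')$, and these groups are closed under composition. In particular $O_C$ is an order in $\End_k(E)_\Qb$, and $H(C,C')$ is a right $O_C$-module. A subscript $(\ell)$ will denote the tensor product with $\Zb_{(\ell)}$.

\begin{lem}\label{IsogenyLem}
Let $C$ and $C'$ be weakly L-equivalent, and let $\ell \nmid e$ be a prime. There is a divisor $D$ on $C \times C'$ such that $\phi=\phi_D$ has degree prime to $\ell$, and
$$\phi \in H(C,C'), \qquad \phi^{-1} \in H(C',C)_{(\ell)}, \qquad H(C,C')_{(\ell)}=\phi\, O_{C,(\ell)}.$$
Moreover, the periods of $C$ and $C'$ have the same $\ell$-adic valuation.
\end{lem}
\begin{proof}
Take mutually inverse isomorphisms from Proposition \ref{LocalProp}, and choose divisors $D$ and $D'$ congruent to them modulo $\ell$. Then $D' \circ D$ is congruent to the diagonal modulo $\ell N^1(C \times C)$. Put $\phi=\phi_D$ and $\psi=\phi_{D'}$. By (\ref{TorsorEq}) we have $\phi \in H(C,C')$ and $\psi \in H(C',C)$.

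The endomorphism $u=\psi\phi$ is the identity on $E[\ell]$, so the degrees of $u$, $\phi$ and $\psi$ are prime to $\ell$. Since $u(\mathrm{tr}(u)-u)=\deg(u)$, the element $u$ is a unit of $O_{C,(\ell)}$. Hence $\phi^{-1}=u^{-1}\psi$ lies in $H(C',C)_{(\ell)}$. Any $\chi \in H(C,C')$ can now be written as $\phi(\phi^{-1}\chi)$ with $\phi^{-1}\chi \in O_{C,(\ell)}$.

Finally, $\phi_*$ and $\psi_*$ are injective on $\ell$-primary torsion. They therefore embed the $\ell$-primary parts of $\Zb\alpha$ and $\Zb\alpha'$ into each other.
\end{proof}

\subsection{Proof of the conjecture without complex multiplication}

In characteristic 0 the ring $O_C$ is either $\Zb$ or an imaginary quadratic order. The next result covers both cases.

\begin{thm}\label{ClassThm}
Let $k$ have characteristic 0, and let $C'$ and $C''$ be genus one curves weakly L-equivalent to a genus one curve $C$.
\begin{enumerate}
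\item The $O_C$-module $H(C,C')$ is invertible.
\item The curves $C'$ and $C''$ are derived equivalent if and only if $H(C,C') \cong H(C,C'')$ as $O_C$-modules.
\item Suppose that $O_C$ is an order in an imaginary quadratic field $K$, and that $C'$ is L-equivalent to $C$. Then the class of $H(C,C')$ has trivial image in $\Pic(O_K)$.
\end{enumerate}
\end{thm}
\begin{proof}
\begin{enumerate}
\item The module is finitely generated, and it is locally free of rank one by Lemma \ref{IsogenyLem}.

\item If $C'$ and $C''$ are derived equivalent, compose with the isomorphism $E' \to E''$ of Theorem \ref{AKWThm}.

Conversely, suppose the modules are isomorphic. Both become one dimensional over the field $\End_k(E)_\Qb$, so the isomorphism is composition with some $\theta \in \Hom_k(E',E'')_\Qb$. Fix a prime $\ell$, and let $\phi'$ and $\phi''$ be the local generators from Lemma \ref{IsogenyLem}. Then $\theta\phi'=\phi''u$ for a unit $u$ of $O_{C,(\ell)}$. Thus
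$$\theta=\phi''u\,\phi'^{-1} \in H(C',C'')_{(\ell)},$$
and $\deg(\theta)$ is a unit of $\Zb_{(\ell)}$. As this holds for every $\ell$, we conclude that $\theta$ belongs to $H(C',C'')$ and has degree $1$. So $\theta$ is an isomorphism carrying $\Zb\alpha'$ into $\Zb\alpha''$. These groups have the same order by Lemma \ref{IsogenyLem}, and Theorem \ref{AKWThm} applies.

\item Work with integral numerical motives. Let $R=\End(M(C))$, which maps to $O_K$ by $D \mapsto \phi_D$. The formula
$$F(M) := \big(\Hom(M(C),M) \otimes_R O_K\big)/\text{torsion}$$
defines an additive functor to finitely generated projective $O_K$-modules. The Tate motive is invertible, so L-equivalence gives $[M(C)]=[M(C')]$ by Theorem \ref{MeasureThm}. Consequently
$$\det F(M(C')) \cong \det F(M(C))=O_K.$$

By Proposition \ref{LocalProp}, the module $F(M(C'))$ has rank one. The nonzero map
$$F(M(C')) \to \Hom_k(E,E')_\Qb, \qquad D \otimes b \mapsto \phi_D\, b,$$
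is therefore injective. Its image lies in $H(C,C')O_K$ by (\ref{TorsorEq}), and contains all the local generators of Lemma \ref{IsogenyLem}. Hence the image equals $H(C,C')O_K$, which is isomorphic to $H(C,C') \otimes_{O_C} O_K$. This module is thus free. \qedhere
\end{enumerate}
\end{proof}

In particular, only finitely many genus one curves are L-equivalent to a given one, and Conjecture \ref{LSSConj} holds for $C$ whenever $\Pic(O_C) \to \Pic(O_K)$ is injective. The case $O_C=\Zb$ is our first main theorem.

\begin{thm}\label{MainThm}
Let $k$ be a field of characteristic 0, and let $C$ and $C'$ be weakly L-equivalent genus one curves over $k$. If the Jacobian $E$ of $C$ satisfies $\End_k(E)=\Zb$, then $C$ and $C'$ are derived equivalent.
\end{thm}
\begin{proof}
Invertible $\Zb$-modules are free, so we can apply Theorem \ref{ClassThm} with $C''=C$.
\end{proof}

\begin{cor}\label{FieldsCor}
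Conjecture \ref{LSSConj} holds over every field of characteristic 0 that contains no imaginary quadratic field. In particular, it holds over $\Qb$.
\end{cor}
\begin{proof}
The action on the Lie algebra of $E$ embeds $\End_k(E)$ into $k$, which forces $\End_k(E)=\Zb$.
\end{proof}

In characteristic $p$ the argument gives no information at the prime $p$, and we obtain the following.

\begin{prop}\label{CharPProp}
Let $C$ and $C'$ be weakly L-equivalent genus one curves over a perfect field of characteristic $p$. Assume that both periods are prime to $p$ and that $\End_k(E)=\Zb$. After possibly exchanging the two curves, $C'$ is derived equivalent to a Frobenius twist $C^{(p^r)}$ with $r \geq 0$.
\end{prop}
\begin{proof}
By Lemma \ref{IsogenyLem}, the periods agree, and $\Hom_k(E,E')$ is infinite cyclic with a generator $\theta$ of $p$-power degree. Also by that lemma, $H(C,C')$ has $p$-power index in this group. Since the periods are prime to $p$, it follows that $\theta \in H(C,C')$, and that $\theta_*(\alpha)$ generates $\Zb\alpha'$.

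Suppose $\theta$ is not purely inseparable. Then $E$ is ordinary and $\ker(\theta)$ contains a geometric point of order $p$. As $\theta$ is not divisible by $p$, its kernel cannot also contain the kernel of Frobenius. So $\theta$ is separable, and its dual, which generates $\Hom_k(E',E)$, is purely inseparable.

After exchanging the curves, we may thus assume that $\theta$ is the relative Frobenius $E \to E^{(p^r)}$ followed by an isomorphism. The relative Frobenius sends $\alpha$ to the class of $C^{(p^r)}$, and Theorem \ref{AKWThm} finishes the proof.
\end{proof}

\section{The doubling theorem and applications}

We now turn to the construction of relations in the Grothendieck ring.

\begin{thm}[Doubling theorem]\label{DoublingThm}
For every odd prime $n$ there are integers $N \geq 1$ and $a \geq 0$ such that
$$N \Lb^a \big([C]-[\Pic^2(C)]\big)=0 \in K_0(\Var_k)$$
for every genus one curve $C$ of index $n$ over a field $k$ of characteristic 0.
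\end{thm}

For $n=3$ the two curves are isomorphic. Until the end of the proof we therefore fix a prime $n=2h+1 \geq 5$ and a curve $C$ of index $n$ in characteristic 0. We put $G=(\Zb/n)^\times$. For $a,b \in G$, multiplication by a suitable integer gives a morphism $C_b \to C_a$. In particular all the curves $C_a$ have index $n$.

\subsection{Symmetric powers}

The first lemma shows that products of these curves do not depend on which curves are chosen.

\begin{lem}\label{ProductLem}
Let $a,a_1,\dots,a_r \in G$ with $r \geq 2$.
\begin{enumerate}
\item If $i \geq 1$ is prime to $n$, then $[\Sym^i C_a]=\qi{i}[C_{ia}]$.
\item If $i_1,\dots,i_r \geq 1$ are not all divisible by $n$, then
$$[\Sym^{i_1}C_{a_1}] \cdots [\Sym^{i_r}C_{a_r}]=\qi{i_1} \cdots \qi{i_r}[C]^r.$$
\end{enumerate}
\end{lem}
\begin{proof}
For $b \in G$ the projection $C_b \times C_a \to C_b$ has a section. Taking $b=ia$, we see that there is a Poincar\'e bundle on $\Pic^i(C_a) \times C_a$. The Abel map $\Sym^i C_a \to C_{ia}$ is then the projectivization of a vector bundle of rank $i$, which proves (1). In the same way $[\Sym^i E]=\qi{i}[E]$ for all $i \geq 1$.

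The section also gives an isomorphism $C_b \times C_a \cong C_b \times E$ over $C_b$, and hence
$$C_b \times \Sym^i C_a \cong C_b \times \Sym^i E.$$
To prove (2), assume $n \nmid i_1$ and put $b=i_1a_1$. The product equals $\qi{i_1} \cdots \qi{i_r}[C_b][E]^{r-1}$, and it remains to note that
$$C_b \times E \cong C_b \times C \cong E \times C \cong C \times C. \qedhere$$
\end{proof}

As a result, symmetric powers take linear relations to linear relations.

\begin{lem}\label{AdamsLem}
Let $g_a \in \Zb[t]$, for $a \in G$, satisfy $\sum_a g_a=0$ and $\sum_a g_a(\Lb)[C_a]=0$. Then
$$\qi{m}\sum_{a \in G} g_a(\Lb^m)[C_{ma}]=0$$
for every $m \geq 1$ prime to $n$.
\end{lem}
\begin{proof}
Since $\sum_a g_a=0$, moving the negative terms to the other side puts the relation in the form
$$\sum_s \Lb^{r_s}[C_{a_s}]=\sum_s \Lb^{r_s}[C_{b_s}],$$
with the same exponents on both sides. Apply $\sigma_z$ and take the coefficient of $z^m$. On the left we get the sum of
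$$\prod_s \Lb^{r_si_s}[\Sym^{i_s}C_{a_s}]$$
over all tuples of nonnegative integers with $\sum_s i_s=m$, and similarly on the right. In each tuple some $i_s$ is prime to $n$. By Lemma \ref{ProductLem}, a tuple with at least two nonzero entries contributes equally to both sides. The remaining tuples give
$$\qi{m}\sum_s \Lb^{mr_s}[C_{ma_s}]=\qi{m}\sum_s \Lb^{mr_s}[C_{mb_s}]. \qedhere$$
\end{proof}

\subsection{A Pfaffian relation}

For $1 \leq i \leq h$, define
\begin{equation}\label{CoeffEq}
c_i(t) := \frac{\qi{i}_t\qi{i-1}_t}{\qi{2}_t}\qi{n-2i}_t-\qi{i}_t^2\frac{\qi{n-2i-1}_t}{\qi{2}_t}
=\frac{t^{2i}+t^{n-2i}-t^i-t^{n-i}}{t(1+t)(1-t)^2}.
\end{equation}
The first expression shows that $c_i \in \Zb[t]$. The relation to which we will apply Lemma \ref{AdamsLem} is the following.

\begin{prop}\label{PfaffianProp}
We have $\sum_{i=1}^h c_i=0$ and
$$\Lb^{n-1}\sum_{i=1}^h c_i(\Lb)[C_i]=0 \in K_0(\Var_k).$$
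\end{prop}

\begin{ex}
For $n=5$ this says that $\Lb^4([C_2]-[C])=0$, which is the L-equivalence of \cite{shinder-zhang}. For $n=7$ it reads
$$\Lb^6\Big((1+\Lb+\Lb^2)[C_3]-\Lb[C_2]-(1+\Lb^2)[C]\Big)=0.$$
\end{ex}

The proof uses the description of secant varieties by extensions (\cite{lange-narasimhan}) and by Pfaffians (\cite{fisher}). We prove the facts we need, since they have to hold over $k$.

\begin{cons}\label{SecantCons}
Fix a line bundle $P$ of degree $n$ on $C$ and a trivialization of the canonical bundle. Let $\Pi \cong \Pb^{n-1}$ be the space of lines in $H^0(P)^\vee=H^1(P^{-1})$. A geometric point $\xi$ of $\Pi$ defines a nonsplit extension
$$0 \to \Oc \to W_\xi \to P \to 0.$$
We say that an effective divisor $D$ \emph{supports} $\xi$ if $\xi$ vanishes on $H^0(P(-D))$. By Serre duality, this happens exactly when the inclusion $P(-D) \to P$ lifts to $W_\xi$.

For $1 \leq i \leq h$, the pairs $(D,\xi)$ with $D$ of degree $i$ supporting $\xi$ form a $\Pb^{i-1}$-bundle $S_i \to \Sym^i C$. Let $\Sigma_i \subset \Pi$ be the locally closed set on which the least degree of a supporting divisor is $i$.

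A line subbundle of $W_\xi$ of degree greater than $n/2$ has the form $P(-D)$ with $\deg D \leq h$. Hence $W_\xi$ is stable exactly when $\xi$ lies in none of the $\Sigma_i$. As $\dim S_i=2i-1<n-1$ and $k$ is infinite, there is a $k$-point with this property. We obtain a geometrically stable bundle $V$ on $C$ of rank two with determinant $P$.

Stability gives, for a line bundle $A$ of degree $i$ over any extension of $k$,
\begin{equation}\label{HomEq}
\dim\Hom(A,V)=\max(n-2i,0).
\end{equation}
In particular $\dim H^0(V)=n$. Each $\xi$ determines, up to a scalar, an alternating form
$$\omega_\xi(s,s') := \xi(s \wedge s')$$
on $H^0(V)$. Finally, let $Z \subset \Gr(2,H^0(V))$ be the closed set of planes $U$ for which $\Lambda^2U \to H^0(P)$ is zero.
\end{cons}

\begin{lem}\label{RankLem}
The form $\omega_\xi$ has rank $2i$ if $\xi \in \Sigma_i$, and rank $2h$ if $\xi$ lies in no $\Sigma_i$.
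\end{lem}
\begin{proof}
Tensoring the extension with $V^\vee \cong V \otimes P^{-1}$ gives
$$0 \to V^\vee \to V^\vee \otimes W_\xi \to V \to 0.$$
Up to sign, the connecting map $H^0(V) \to H^1(V^\vee)=H^0(V)^\vee$ is $\omega_\xi$. Since $H^0(V^\vee)=0$, the radical of $\omega_\xi$ is $\Hom(V,W_\xi)$.

If $W_\xi$ is stable, this space has dimension at most one, because the two bundles have the same slope. It has dimension exactly one because $n$ is odd.

Now let $\xi \in \Sigma_i$, and let $D$ be a supporting divisor of degree $i$. By minimality $P(-D)$ is a subbundle of $W_\xi$, with quotient $\Oc(D)$. Stability of $V$ gives $\Hom(V,\Oc(D))=0$. Thus
$$\Hom(V,W_\xi)=\Hom(V,P(-D))=H^0(V(-D)),$$
which has dimension $n-2i$ by (\ref{HomEq}).
\end{proof}

\begin{lem}\label{IncidenceLem}
We have
$$\Lb^{n-1}[Z]=\Lb^{n-1}\sum_{i=1}^h\frac{\qi{n-2i-1}}{\qi{2}}[\Sigma_i].$$
\end{lem}
\begin{proof}
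Fix an alternating form of rank $2i$ on $k^n$, and let $\nu_i$ be the class of the variety of planes on which it is nonzero. Stratify the isotropic planes by the dimension of their intersection with the radical. The strata are a Grassmannian, an affine bundle over a product of projective spaces, and an affine bundle over a symplectic Grassmannian. So $\nu_i$ is a polynomial in $\Lb$.

A line outside the radical lies in an $\Ab^{n-2}$ of nonisotropic planes. Counting flags therefore gives
$$\qi{2}\nu_i=\Lb^{n-2}\big(\qi{n}-\qi{n-2i}\big).$$
The subring $\Zb[\Lb]$ is a polynomial ring by Proposition \ref{GrothProp}(4), so we may divide:
$$\nu_h=\Lb^{n-1}\frac{\qi{n-1}}{\qi{2}}, \qquad \nu_h-\nu_i=\Lb^{n-1}\frac{\qi{n-2i-1}}{\qi{2}}.$$

Let $T \subset \Pi \times \Gr(2,H^0(V))$ consist of the pairs $(\xi,U)$ with $\omega_\xi|_U \neq 0$. Over any field, alternating forms on a given space are classified by their rank. Lemma \ref{RankLem} and Proposition \ref{GrothProp}(1) then show that
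$$[T]=\nu_h\qi{n}-\sum_{i=1}^h(\nu_h-\nu_i)[\Sigma_i].$$
The fibre of $T$ over a plane $U$ is empty if $U \in Z$, and is $\Ab^{n-1}$ otherwise. Hence also
$$[T]=\Lb^{n-1}\big([\Gr(2,n)]-[Z]\big)=\nu_h\qi{n}-\Lb^{n-1}[Z].$$
Comparing the two expressions proves the lemma.
\end{proof}

It remains to compute the classes that occur in this identity. Let $\mathcal Q$ be the $\Zb[\Lb]$-submodule of $K_0(\Var_k)$ spanned by the powers $[C]^r$ with $r \geq 2$.

\begin{lem}\label{LinearPartLem}
Modulo $\mathcal Q$, we have
$$[\Sigma_i] \equiv \qi{i}^2[C_i] \qquad \text{and} \qquad [Z] \equiv \sum_{i=2}^h\frac{\qi{i}\qi{i-1}}{\qi{2}}\qi{n-2i}[C_i].$$
\end{lem}
\begin{proof}
Let $D$ and $D'$ be effective divisors of degree at most $h$. Their least common multiple $D''$ has degree less than $n$, so $H^1(P(-D''))=0$. It follows that
$$H^0(P(-D))+H^0(P(-D'))=H^0\big(P(-\gcd(D,D'))\big).$$
Thus, if both divisors support $\xi$, so does their greatest common divisor. A point of $\Sigma_l$ therefore has a unique supporting divisor of degree $l$, and its supporting divisors of degree at most $h$ are exactly those that contain this one. Proposition \ref{GrothProp}(2) now gives
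$$\qi{i}^2[C_i]=[S_i]=\sum_{l=1}^i[\Sigma_l][\Sym^{i-l}C].$$
The first congruence follows from Lemma \ref{ProductLem} by induction on $i$.

For $2 \leq i \leq h$, let $G_i$ parametrize pairs $(A,U)$, where $A$ is a line bundle of degree $i$ and $U \subset H^0(A)$ is a plane. The Poincar\'e bundle exhibits $G_i$ as the Grassmann bundle of a vector bundle of rank $i$ on $C_i$. Let $B_i \subset G_i$ be the open set of base point free pencils. Splitting off the base divisor gives
$$\frac{\qi{i}\qi{i-1}}{\qi{2}}[C_i]=[G_i]=\sum_{l=2}^i[B_l][\Sym^{i-l}C].$$
By the same induction, $[B_i] \equiv [G_i]$ modulo $\mathcal Q$.

A plane $U \subset H^0(V)$ lies in $Z$ exactly when it generates a subsheaf $A \subset V$ of rank one. In that case $A$ is a line bundle and $U$ is a base point free pencil in it, so $\deg A \geq 2$. Also $\deg A \leq h$ by stability. Conversely, a point $(A,U)$ of $B_i$ and a line in $\Hom(A,V)$ determine such a plane. By (\ref{HomEq}), these data form a projective bundle with fibre $\Pb^{n-2i-1}$ over $B_i$. The disjoint union of these bundles maps bijectively onto $Z$, whence
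$$[Z]=\sum_{i=2}^h\qi{n-2i}[B_i]. \qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{PfaffianProp}]
By Lemmas \ref{IncidenceLem} and \ref{LinearPartLem}, there are finitely many polynomials $q_r \in \Zb[t]$ such that
$$\Lb^{n-1}\Bigg(\sum_{i=1}^h c_i(\Lb)[C_i]+\sum_{r \geq 2}q_r(\Lb)[C]^r\Bigg)=0.$$
Take Hodge polynomials. The polynomials $uv$ and $(1-u)(1-v)$ are algebraically independent, so $\sum_i c_i$ and all the $q_r$ vanish.
\end{proof}

\subsection{Proof of the doubling theorem}

\begin{proof}[Proof of Theorem \ref{DoublingThm}]
Let $\Mc$ be the $\Zb[t^{\pm 1}]$-module with generators $x_a$ for $a \in G$, subject to $x_{-a}=x_a$ and
\begin{equation}\label{SystemEq}
\qi{m}_t\sum_{i=1}^h c_i(t^m)\,x_{ij}=0
\end{equation}
for all $j \in G$ and all $m \geq 1$ prime to $n$. Apply Proposition \ref{PfaffianProp} to the curve $C_{j/m}$, and then apply Lemma \ref{AdamsLem}. We find that under the substitution $t=\Lb$, $x_a=[C_a]$, the left side of (\ref{SystemEq}) is killed by $\Lb^{m(n-1)}$.

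It is therefore enough to show that $x_1-x_2$ vanishes in $\Mc \otimes \Cb$. Indeed, a positive multiple of $x_1-x_2$ is then a finite combination of the defining relations. These depend only on $n$, so we obtain $N$ and $a$ depending only on $n$.

For a character $\psi$ of $G$, put $x_\psi=\sum_{a \in G}\bar\psi(a)x_a$. This is zero if $\psi$ is odd, and
$$x_1-x_2=\frac{1}{n-1}\sum_\psi\big(1-\psi(2)\big)x_\psi.$$
So we must prove that $x_\psi=0$ whenever $\psi$ is even and $\psi(2) \neq 1$.

As $i$ runs from $1$ to $h$, the numbers $i$ and $n-i$ together run once through $1,\dots,n-1$. The same is true of the numbers $2i$ and $n-2i$. Since $\psi$ is even, (\ref{CoeffEq}) gives
$$\sum_{i=1}^h\psi(i)c_i(t)=\big(\bar\psi(2)-1\big)R_\psi(t),$$
where
$$R_\psi(t) := \frac{F_\psi(t)}{t(1+t)(1-t)^2} \qquad \text{and} \qquad F_\psi(t) := \sum_{i=1}^{n-1}\psi(i)t^i.$$
In particular, $R_\psi$ is a polynomial, of degree $n-5$.

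Multiplying (\ref{SystemEq}) by $\bar\psi(j)$ and summing over $j$, we see that $x_\psi$ is killed by all the polynomials $\qi{m}_tR_\psi(t^m)$. By Lemma \ref{NoZeroLem} below they generate the unit ideal of $\Cb[t^{\pm 1}]$. Hence $x_\psi=0$.
\end{proof}

The outstanding lemma is the point at which $L$-values enter.

\begin{lem}\label{NoZeroLem}
Let $\psi$ be an even character of $G$ with $\psi(2) \neq 1$. The polynomials $\qi{m}_tR_\psi(t^m)$, for $m \geq 1$ prime to $n$, have no common zero in $\Cb^\times$.
\end{lem}
\begin{proof}
We first show that $R_\psi(\pm 1) \neq 0$. Since $F_\psi$ is divisible by $(1-t)^2$, the sums of $\psi(i)$ and of $\psi(i)i$ over $1 \leq i<n$ vanish. By Proposition \ref{DirichletProp},
$$4R_\psi(1)=F_\psi''(1)=\sum_{i=1}^{n-1}\psi(i)i^2 \neq 0.$$
Put $s_d=\sum_{i=1}^h\psi(i)i^d$, and note that $s_0=0$. Grouping the terms of the last sum as $\{i,n-i\}$ and as $\{2i,n-2i\}$ gives
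$$F_\psi''(1)=2s_2-2ns_1=\psi(2)(8s_2-4ns_1).$$
If $s_1$ were zero, this would force $s_2=0$ and then $F_\psi''(1)=0$. So $s_1 \neq 0$. Therefore
$$-F_\psi'(-1)=\sum_{i=1}^{n-1}\big(1+(-1)^i\big)\psi(i)i=4\psi(2)s_1 \neq 0.$$
Thus $-1$ is a simple zero of $F_\psi$, and $R_\psi(-1) \neq 0$.

Now suppose that $\zeta \in \Cb^\times$ is a common zero. Taking $m=1$ shows that $\zeta \neq 1$. Moreover,
\begin{equation}\label{ZeroEq}
R_\psi(\zeta^m)=0 \quad \text{whenever } n \nmid m \text{ and } \zeta^m \neq 1.
\end{equation}
As $R_\psi$ has finitely many zeros, $\zeta$ is a root of unity. Let $r>1$ be its order.

Suppose that $r=n^bm$ with $b \geq 1$ and $n \nmid m$. By (\ref{ZeroEq}), a primitive $n^b$-th root of unity is a zero of $R_\psi$. Such a root has degree at least $n-1$ over $\Qb(\mu_{n-1})$. This is impossible, because $R_\psi$ has coefficients in that field and has degree $n-5$.

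Hence $r$ is prime to $n$. Let $q$ be a prime factor of $r$. Every primitive $q$-th root of unity is of the form $\zeta^m$ with $m$ prime to $n$, and so is a zero of $R_\psi$. Since $R_\psi(-1) \neq 0$, the prime $q$ is odd. Choose an odd character $\theta$ modulo $q$ and a primitive $q$-th root of unity $\eta$. The Gauss sum $\tau=\sum_{b=1}^{q-1}\bar\theta(b)\eta^b$ is nonzero, and we have an identity of rational functions
$$\tau\sum_{i \geq 1}\psi(i)\theta(i)t^i=\sum_{b=1}^{q-1}\bar\theta(b)\frac{F_\psi(\eta^bt)}{1-\eta^{bn}t^n}.$$
At $t=1$ the numerators on the right vanish and the denominators do not. But $\psi\theta$ is an odd primitive character, so this contradicts Proposition \ref{DirichletProp}.
\end{proof}

\subsection{Applications}

\begin{cor}\label{IffCor}
Let $n$ be an odd prime such that $2$ and $-1$ generate $(\Zb/n)^\times$, and let $C$ be a genus one curve of index $n$ in characteristic 0 with $\End_k(E)=\Zb$. A genus one curve $C'$ is derived equivalent to $C$ if and only if
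$$[C]=[C'] \in K_0(\Var_k)[\Lb^{-1}] \otimes \Qb.$$
\end{cor}
\begin{proof}
The displayed equality is a weak L-equivalence, so it implies derived equivalence by Theorem \ref{MainThm}. Conversely, if $C'$ is derived equivalent to $C$, then $C' \cong C_{2^r}$ for some $r \geq 0$, by Theorem \ref{AKWThm} and the assumption on $n$. Now apply Theorem \ref{DoublingThm} to each of $C,C_2,\dots,C_{2^{r-1}}$.
\end{proof}

Let $X \to B$ be a relatively minimal genus one fibration of a smooth projective complex surface. Write $J^2(X) \to B$ for the relatively minimal model of $\Pic^2$ of the generic fibre. If the index of the generic fibre is odd, then $X$ and $J^2(X)$ are derived equivalent by \cite{bridgeland}.

\begin{cor}\label{SurfaceCor}
Suppose that the generic fibre of $X \to B$ has odd prime index $n$, and that there are no multiple fibres (as is the case if $X$ is a K3 surface). Then, with $N$ and $a$ as in Theorem \ref{DoublingThm},
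$$N\Lb^a\big([X]-[J^2(X)]\big)=0 \in K_0(\Var_\Cb).$$
\end{cor}
\begin{proof}
We argue as in \cite{shinder-zhang}. The relation between the generic fibres involves finitely many varieties and isomorphisms over $\Cb(B)$, so it extends over a dense open subset $B^\circ \subset B$. This gives the required relation between the preimages of $B^\circ$ in the two surfaces.

As there are no multiple fibres, $X \to B$ has a section over the strict Henselization of $B$ at each closed point. The two generic fibres become isomorphic over its fraction field, and hence so do their minimal regular models. The finitely many fibres over $B \setminus B^\circ$ are therefore isomorphic, and their classes cancel.
\end{proof}

\end{document}
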